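\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
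\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Purity and Cohen--Macaulay thickenings]{Purity in small codimension, cohomological dimension, and Cohen--Macaulay thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in every characteristic there are cohomologically complete intersection prime ideals which are not set-theoretically Cohen--Macaulay. We also show that being set-theoretically Cohen--Macaulay depends on the embedding.
\end{abstract}

\maketitle

\section{Introduction}

A variety which is not Cohen--Macaulay may still carry a nilpotent structure which is. The first obstruction to this was Hartshorne's connectedness theorem \cite{Hartshorne}, and since the work of Peskine and Szpiro the problem has been studied mainly through the vanishing of local cohomology. In this paper we show that local cohomology does not decide it, and that no other invariant of the variety alone does either.

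An ideal $I$ in a regular ring $S$ is \emph{set-theoretically Cohen--Macaulay} if $S/J$ is Cohen--Macaulay for some ideal $J$ with $\sqrt J=\sqrt I$. It is a \emph{cohomologically complete intersection} \cite{HS} if its cohomological dimension
$$\cd(I):=\max\,\{i \mid H^i_I(S)\neq 0\}$$
equals its height. For regular local rings of positive characteristic, the first property implies the second by \cite[Proposition III.4.1]{PSz}. In characteristic zero this fails in general, but it holds when $\dim S/I\le 3$. This is due to Varbaro \cite{Varbaro} in the graded setting, and to Dao and Takagi \cite{DT} for local rings essentially of finite type; see also \cite{EB} for a study of the relationship between the two properties.

We consider the converse problem: \emph{is every cohomologically complete intersection set-theoretically Cohen--Macaulay?} The answer is negative in every characteristic, already in dimension three.

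\begin{intro-theorem}\label{thm:main}
Let $k$ be an algebraically closed field. There is a smooth connected surface $X\subset\PP^4_k$ whose ideal $I\subset S=k[x_0,\dots,x_4]$ has the following properties:
\begin{enumerate}
\item $H^i_I(S)=0$ for all $i\neq 2$.
\item If $J$ is any ideal of $\widehat S=k[[x_0,\dots,x_4]]$ with the same radical as $I\widehat S$, then $\widehat S/J$ is not Cohen--Macaulay.
\end{enumerate}
If ${\rm char}\,k\neq 2$, one can take $X$ to be the Veronese surface in $\PP^4$.
\end{intro-theorem}

In particular $I$ is not the radical of any Cohen--Macaulay ideal of $S$, homogeneous or not.

\noindent
\emph{Note.} In characteristic zero, the previous obstructions known to us all vanish for cohomologically complete intersections. The examples of Singh and Walther \cite{SW} and of Varbaro \cite{Varbaro} are cones over irregular varieties, and have $\cd(I)>\hgt(I)$. By Ma, Schwede and Shimomoto \cite{MSS}, if a complex variety $Z$ has a Cohen--Macaulay thickening, then its Du Bois complex $\DB^0_Z$ has depth $\dim Z$. For a cohomologically complete intersection this is automatic, because of the formula
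$$\cd(I)-\hgt(I)=\dim Z-\min_{j\ge0}\,\{\depth\DB^j_Z+j\}$$
obtained in \cite{PSh} from \cite{MP}. In positive characteristic Witt vector cohomology gives a further obstruction, as in \cite{Bhatt}.

All of these obstructions depend only on the ring $S/I$. Our second result shows that no obstruction of this kind can detect the Veronese surface.

\begin{intro-theorem}\label{thm:embedding}
Assume ${\rm char}\,k\neq2$, let $X\subset\PP^4$ be the Veronese surface, and embed $\PP^4$ linearly in $\PP^{22}$. Then $X$ is the support of an arithmetically Cohen--Macaulay subscheme of $\PP^{22}$.
\end{intro-theorem}

Thus a local domain can be written in two ways as a quotient of a regular local ring, so that one kernel is set-theoretically Cohen--Macaulay and the other is not.

The obstruction behind Theorem \ref{thm:main} is the local fundamental group. The cone over the Veronese surface has a double cover ramified only at the vertex. This is the classical reason why it is not a set-theoretic complete intersection, since Grothendieck's purity theorem \cite[X.3.4]{SGA2} rules out such covers for complete intersections of dimension at least three. Cohen--Macaulay rings do admit such covers in general, but not in small codimension:

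\begin{intro-theorem}\label{thm:purity}
Let $S$ be a regular local ring, and let $R=S/J$ be either Cohen--Macaulay with $\hgt J=2$, or Gorenstein with $\hgt J=3$. If $\dim R\ge3$, then every finite \'etale cover of the punctured spectrum of $R$ extends to a finite \'etale cover of $\Spec R$.
\end{intro-theorem}

It is essential for us that $R$ may be nowhere reduced, and that nothing is assumed about the locus where it fails to be a complete intersection. The closest earlier result we know is Cutkosky's purity theorem \cite{Cutkosky}, which asks for this locus to have large codimension. Our proof runs Grothendieck's induction on hypersurface sections, starting from generic determinantal and Pfaffian rings. Deformation to the generic case was used in a similar spirit by Huneke and Ulrich \cite{HU} to study divisor class groups.

The Gorenstein case of Theorem \ref{thm:purity} has a parallel consequence, proved in Section \ref{scn:gor}.

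\begin{intro-corollary}\label{cor:gor}
If ${\rm char}\,k\ne2$, the ideal of $2\times2$ minors of a generic symmetric $3\times 3$ matrix is Cohen--Macaulay and a cohomologically complete intersection, but is not the radical of a Gorenstein ideal. It becomes one once the ambient affine space is enlarged by three variables.
\end{intro-corollary}

Two related questions are not answered here. Our method says nothing in dimension two, and so nothing about connected curves in $\PP^3$. We also do not decide whether, in characteristic zero, every cohomologically complete intersection has a Cohen--Macaulay thickening in some larger ambient space.

\section{Main results}

\subsection{Preliminaries}
All rings are noetherian, and $k$ is an algebraically closed field. A \emph{cover} is a finite \'etale morphism.

\smallskip

\noindent
{\bf Purity.}
Let $(R,\m)$ be a local ring of depth at least $2$. Its punctured spectrum $U=\Spec R\smallsetminus\{\m\}$ is connected by \cite{Hartshorne}. The ring $R$ is called \emph{pure} if every cover of $U$ extends to a cover of $\Spec R$. We use the following known facts.

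\begin{lemma}\label{lem:facts}
(1) Let $(R,\m)\to (R',\m')$ be a flat local homomorphism with $\m R'=\m'$ and $\depth R\ge2$. If $R'$ is pure, then so is $R$.

\noindent
(2) Let $(R,\m)$ be a complete Cohen--Macaulay local ring of dimension at least $4$, and $t\in\m$ a nonzerodivisor. Suppose that $R$ is pure, and that $R_\p$ is pure for every prime $\p$ with $\dim R/\p=1$. Then $R/tR$ is pure; see \cite[X.3.9]{SGA2}.

\noindent
(3) If $Y$ is a regular scheme and $Y_0\subset Y$ is closed of codimension at least $2$, then every cover of $Y\smallsetminus Y_0$ extends to $Y$; see \cite[X.3.3]{SGA1}.

\noindent
(4) If $Y$ is proper over a complete local ring, with closed fiber $Y_0$, then restriction is an equivalence between the covers of $Y$ and those of $Y_0$; see \cite[X.2.1]{SGA1}.

\noindent
(5) For any noetherian scheme $Y$, restriction is an equivalence between the covers of $Y$ and those of $Y_{\rm red}$; see \cite[I.8.3]{SGA1}.
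\end{lemma}

We recall the argument for (1). Given a cover $V\to U$, flat base change gives $\Gamma(V,\O)\otimes_RR'=\Gamma(V_{R'},\O)$. The right hand side is a finite \'etale $R'$-algebra, since $R'$ is pure of depth at least $2$. By faithfully flat descent $\Gamma(V,\O)$ is finite \'etale over $R$, and its spectrum extends $V$.

\smallskip

\noindent
{\bf Ideals of small height.}
Let $(S,\m)$ be a regular local ring. We consider matrices $\varphi$ with entries in $\m$, of one of the following two types. To each we attach an ideal $J(\varphi)$, an integer $c$, and a list $a_1,\dots,a_e$ of \emph{free entries}.
\begin{enumerate}
\item[(D)] $\varphi$ has size $m\times(m-1)$, with $m\ge2$. Here $J(\varphi)$ is generated by the maximal minors, $c=2$, and all $e=m(m-1)$ entries are free.
\item[(P)] $\varphi$ is alternating of odd size $m\ge3$. Here $J(\varphi)$ is generated by the Pfaffians of size $m-1$, $c=3$, and the free entries are the $e=\binom m2$ entries above the diagonal.
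\end{enumerate}
The next statement combines the theorems of Hilbert--Burch \cite[Theorem 1.4.17]{BH} and Buchsbaum--Eisenbud \cite{BE}.

\begin{lemma}\label{lem:structure}
We have $\hgt J(\varphi)\le c$. If equality holds, then $S/J(\varphi)$ is Cohen--Macaulay, and is Gorenstein in type {\rm (P)}. Moreover, $J(\varphi)$ is then minimally generated by $m$ elements, with presentation matrix $\varphi$.

Conversely, every Cohen--Macaulay ideal of height $2$ arises from a matrix of type {\rm (D)}, and every Gorenstein ideal of height $3$ from a matrix of type {\rm (P)}.
\end{lemma}

\noindent
{\bf Cohomological dimension of cones.}
For cones over smooth surfaces, the results of Ogus and Lyubeznik give the following criterion.

\begin{lemma}\label{lem:cci}
Let $X\subset\PP^N_k$ be a smooth connected surface, with homogeneous ideal $I\subset S$. Then $H^i_I(S)=0$ for all $i\ne N-2$ in each of the following cases:
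\begin{enumerate}
\item $k=\CC$ and $H^1(X,\CC)=0$.
\item ${\rm char}\,k=p>0$ and Frobenius acts nilpotently on $H^1(X,\O_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vanishing for $i<N-2=\hgt I$ always holds. Over $\CC$, a smooth variety $X\subset\PP^N$ has $\cd(I)=\hgt(I)$ if and only if $H^j(\PP^N,\CC)\to H^j(X,\CC)$ is an isomorphism for all $j<\dim X$. This is \cite[Theorem 4.4]{Ogus}, in the form stated in the introduction of \cite{PSh}, and it gives (1).

For (2), let $\m$ be the irrelevant ideal. By \cite[Theorem 1.1]{Lyubeznik}, we have $H^{N+1-j}_I(S)_\m=0$ if and only if Frobenius is nilpotent on $H^j_\m(S/I)$. For $j=0,1,2$ the latter modules have finite length, and Frobenius multiplies degrees by $p$. Hence only their parts of degree zero matter, and these are $0$, $0$ and $H^1(X,\O_X)$. Thus $H^i_I(S)_\m=0$ for $i\ge N-1$, which suffices because $H^i_I(S)$ is graded.
\end{proof}

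\subsection{Purity in small codimension}
We first prove Theorem \ref{thm:purity} for generic matrices, and then remove the genericity one entry at a time.

\begin{proposition}\label{prop:generic}
Let $\varphi$ be of type {\rm (D)} or {\rm (P)}, with $\hgt J(\varphi)=c$, and assume that $R=S/J(\varphi)$ has dimension at least $3$. If the free entries of $\varphi$ are part of a regular system of parameters of $S$, then $R$ is pure.
\end{proposition}

\begin{proof}
By \cite[$0_{\rm III}$.10.3.1]{EGA}, there is a flat local extension of $S$ which is complete, has algebraically closed residue field, and has maximal ideal generated by $\m$. The hypotheses are preserved by this extension. By Lemma \ref{lem:facts}(1), we may therefore assume that $S$ is complete with algebraically closed residue field.

In type (D), regard $\varphi$ as a map $S^{m-1}\to S^m$, and let $G\to\Spec S$ be the projective space of lines in $S^{m-1}$. In type (P), regard $\varphi$ as a map $S^m\to (S^m)^\vee$, and let $G\to\Spec S$ be the Grassmannian of $2$-planes in a coordinate summand $S^{m-1}\subset S^m$. In both cases, let $Y\subset G$ be the closed subscheme where $\varphi$ vanishes on the tautological subbundle. Since the entries of $\varphi$ lie in $\m$, the closed fiber $Y_0$ of $Y$ is the whole closed fiber of $G$.

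\smallskip

\noindent
\emph{Step 1: $Y$ is regular, and $Y_0$ has codimension at least $3$ in $Y$.}
Let $y\in Y_0$. As $G$ is smooth over $S$, the free entries of $\varphi$ are part of a regular system of parameters of $\O_{G,y}$. Over this ring, choose a basis of the source of $\varphi$ which begins with a basis of the tautological subbundle. This replaces $\varphi$ by $\varphi g$ in type (D), and by $g^t\varphi g$ in type (P), for some invertible matrix $g$. The new free entries are obtained from the old ones by an invertible $\O_{G,y}$-linear transformation, so they are again part of a regular system of parameters.

Now $Y$ is defined by the vanishing of the first column in type (D), and of the first two columns in type (P). It is thus cut out by $b$ of the new free entries, where $b=m$ and $b=2m-3$ respectively. Hence $\O_{Y,y}$ is regular. Since $Y$ is proper over $S$, each of its points specializes to a point of $Y_0$, and so $Y$ is regular.

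At the generic point $y$ of $Y_0$ we have $\dim\O_{G,y}=\dim S$, so the codimension of $Y_0$ in $Y$ is $\dim S-b$. If $m=c$, then $b=c$, and this codimension is $\dim R\ge3$. If $m>c$, it is at least $e-b$. This equals $m(m-2)\ge3$ in type (D), and $\binom{m-2}2\ge3$ in type (P).

\smallskip

\noindent
\emph{Step 2: $Y$ maps onto $\Spec R$ with geometrically connected fibers.}
Let $s\in\Spec S$, with residue field $\kappa$. In type (D) the fiber $Y_s$ is the projective space of lines in $\ker\varphi(s)$, which is nonempty exactly when $s\in\Spec R$. In type (P) it is the Grassmannian of $2$-planes in $\ker\varphi(s)\cap\kappa^{m-1}$. Since $\ker\varphi(s)$ has odd dimension, this is nonempty exactly when $\dim\ker\varphi(s)\ge3$, that is, when $s\in\Spec R$. As $Y$ is reduced, the map $Y\to\Spec S$ factors through $\Spec R$.

\smallskip

\noindent
\emph{Step 3: conclusion.}
Let $V$ be a connected cover of the punctured spectrum $U$ of $R$, and put $V'=V\times_U(Y\smallsetminus Y_0)$. By Step 2, the map $V'\to V$ is proper and surjective with connected fibers, so $V'$ is connected. By Step 1 and Lemma \ref{lem:facts}(3), $V'$ extends to a cover of $Y$.

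The scheme $Y_0$ is a Grassmannian over an algebraically closed field, hence is simply connected \cite[XI.1.2]{SGA1}. By Lemma \ref{lem:facts}(4), every cover of $Y$ is trivial. Thus $V'$ is both connected and trivial, and so $V\to U$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
By Lemma \ref{lem:structure}, we may write $J=J(\varphi)$, where the size $m$ of $\varphi$ is the minimal number of generators of $J$. Let $a_1,\dots,a_e$ be the free entries, and suppose that $a_1,\dots,a_s$ are part of a regular system of parameters of $S$. The value $s=0$ is always allowed. Fixing the type, we argue for all $S$ and $\varphi$ at once, by induction on $m$, and for fixed $m$ by descending induction on $s$. The case $s=e$ is Proposition \ref{prop:generic}.

Let $s<e$, and put $d=\dim R\ge3$. By Lemma \ref{lem:facts}(1) we may assume that $S$ is complete. Let $S'=S[[t]]$, and let $\varphi'$ be the matrix of the same type with free entries
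$$a'_{s+1}=a_{s+1}+t\quad\text{and}\quad a_i'=a_i\ \text{ for } i\neq s+1.$$
Then $a'_1,\dots,a'_{s+1}$ are part of a regular system of parameters of $S'$. Put $J'=J(\varphi')$ and $R'=S'/J'$.

Since $R'/tR'=R$, we have $\dim R'\le d+1$, which means $\hgt J'\ge c$. By Lemma \ref{lem:structure}, $J'$ has height $c$, and $R'$ is Cohen--Macaulay of dimension $d+1$, and Gorenstein in type (P). In particular $t$ is a nonzerodivisor on $R'$. By the induction on $s$, the ring $R'$ is pure.

Let now $\p\subset R'$ be a prime with $\dim R'/\p=1$, and let $\q\subset S'$ be its preimage. Then $R'_\p=S'_\q/J'_\q$ has dimension $d$ and satisfies the hypotheses of the theorem, with the same value of $c$. There are two cases.
\begin{itemize}
\item Some entry of $\varphi'$ is not in $\q$. As $\varphi'$ presents $J'$, the ideal $J'_\q$ is generated by fewer than $m$ elements. This is impossible for the smallest value $m=c$, and for $m>c$ the ring $R'_\p$ is pure by the induction on $m$.
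\item All entries of $\varphi'$ are in $\q$. The quotient $S'/(a'_1,\dots,a'_{s+1})$ is regular of codimension $s+1$, and so is its localization at $\q$. Hence $a'_1,\dots,a'_{s+1}$ are part of a regular system of parameters of $S'_\q$, and $R'_\p$ is pure by the induction on $s$.
\end{itemize}
Lemma \ref{lem:facts}(2) now shows that $R=R'/tR'$ is pure.
\end{proof}

\subsection{Covers of punctured cones}
In this section $S=k[x_0,\dots,x_N]$, and $\widehat S$ is its completion at the origin.

\begin{lemma}\label{lem:cover}
Let $I\subset S$ be a homogeneous ideal. Let $B$ be a finite graded $S/I$-algebra, graded by non-negative rational numbers, with $B_0=k$ and $\depth B\ge2$. Assume that away from the vertex, the map $\Spec B\to\Spec S/I$ is \'etale of constant degree $n>1$. If $J\subset\widehat S$ has the same radical as $I\widehat S$, then $\widehat S/J$ is not pure.
\end{lemma}

\begin{proof}
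The irrelevant ideal is the only prime of $B$ above the origin. Hence $B\otimes_S\widehat S$ is a local ring of depth at least $2$. Its punctured spectrum is therefore connected, and it is a cover of degree $n$ of the punctured spectrum of $\widehat S/I\widehat S$.

By Lemma \ref{lem:facts}(5), the punctured spectrum of $\widehat S/J$ also has a connected cover of degree $n$. This cover cannot extend, since all covers of a complete local ring with algebraically closed residue field are trivial.
\end{proof}

\begin{corollary}\label{cor:lefschetz}
Let $X\subset\PP^N$ be smooth and connected of dimension at least $2$, with ideal $I$. Suppose that some ideal $J\subset\widehat S$ with the same radical as $I\widehat S$ is Cohen--Macaulay of height $2$, or Gorenstein of height $3$. Then:
\begin{enumerate}
\item $X$ has no connected cover of degree greater than one.
\item $\O_X(1)$ is not the $\ell$-th power of a line bundle, for any integer $\ell>1$ invertible in $k$.
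\end{enumerate}
\end{corollary}

\begin{proof}
Let $f\colon X'\to X$ be a connected cover, and let $M$ be a line bundle on $X'$ with $M^\ell\simeq f^*\O_X(1)$, where $\ell\ge1$ is invertible in $k$. It suffices to show that $\ell\cdot\deg f=1$. Consider the ring
$$B=\bigoplus_{j\ge0}H^0(X',M^j),$$
with the $j$-th summand placed in degree $j/\ell$. It is finite over $S/I$ and normal of dimension at least $3$, and $B_0=k$. Away from the vertex, $\Spec B\to\Spec S/I$ is the map
$$\mathbf{Spec}_{X'}\Big(\bigoplus_{j\in\ZZ}M^j\Big)\longrightarrow\mathbf{Spec}_X\Big(\bigoplus_{j\in\ZZ}\O_X(j)\Big),$$
which is \'etale of degree $\ell\cdot\deg f$. Since $\widehat S/J$ is pure by Theorem \ref{thm:purity}, Lemma \ref{lem:cover} forces this degree to be one.
\end{proof}

\subsection{A Cohen--Macaulay thickening of the Veronese surface}\label{scn:veronese}
Assume ${\rm char}\,k\ne2$, and let $T=k[x,y,z]$. For a graded $T$-module $E$, we write $E_\ev$ for the sum of its components of even degree, and we put $B=T_\ev$. If $E$ is nonzero and free of finite rank, then $E_\ev$ is a $B$-module summand of $E$, hence a finite $B$-module of depth $3$.

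Let $\lambda\colon T_2\to k$ send a quadric to the sum of its coefficients of $x^2$, $y^2$ and $z^2$, and put
$$V=\ker\lambda=\langle xy,\ xz,\ yz,\ x^2-y^2,\ y^2-z^2\rangle.$$
The space $V$ is invariant under permuting the variables. We have $V\cdot T_1=T_3$, since $x^3=x(x^2-y^2)+y\cdot xy$. We also have $V\cdot V=T_4$. Indeed, this product contains $x^2y^2$, $x^2yz$ and their permutations, and hence also
$$x^3y=xy(x^2-z^2)+xyz^2,\qquad x^4=(x^2-y^2)(x^2-z^2)+x^2y^2+x^2z^2-y^2z^2.$$
The subalgebra of $B$ generated by $V$ is therefore
\begin{equation}\label{eqn:A}
A=k\oplus V\oplus T_4\oplus T_6\oplus\cdots.
\end{equation}
By the \emph{Veronese surface in $\PP^4$} we mean $X=\Proj A$, embedded by $V$. By (\ref{eqn:A}), it is isomorphic to $\PP^2$, with $\O_X(1)\simeq\O_{\PP^2}(2)$.

We obtain the thickening in Theorem \ref{thm:embedding} from the ring of constants of a surjective derivation.

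\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Let $\Omega=T\,dx\oplus T\,dy\oplus T\,dz$, with $dx,dy,dz$ in degree $1$. Let $\iota\colon\Omega\to T$ be contraction with the Euler vector field, and let
$$W=\ker\big(\lambda\circ\iota\colon\Omega_2\to k\big).$$
This space has dimension $8$, and is spanned by $x\,dy$, $x\,dx-y\,dy$ and their permutations. Put $F=T\otimes_kW$, and let $\psi\colon F\to\Omega$ be the multiplication map. The identity
$$x^2dx=x(x\,dx-y\,dy)+y\cdot x\,dy$$
shows that $\psi$ is surjective in degrees at least $3$. In degree $2$ it is injective, with image $W$.

\smallskip

\noindent
\emph{Step 1: the construction.}
Let $C=B\oplus F_\ev$ be the ring with multiplication $(b,u)(b',u')=(bb',bu'+b'u)$. We view $\Omega_\ev$ as a $C$-module through the projection $C\to B$. The map
$$\delta\colon C\longrightarrow\Omega_\ev,\qquad\delta(b,u)=db-\psi(u),$$
is then a derivation of degree zero. It is surjective in degrees at least $4$ because $\psi$ is, and in degree $2$ because $d(x^2)=2x\,dx\notin W$. Hence $A'=\ker\delta$ is a graded subalgebra of $C$, and we have an exact sequence of $A'$-modules
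\begin{equation}\label{eqn:ses}
0\longrightarrow A'\longrightarrow C\overset{\delta}{\longrightarrow}\Omega_\ev\longrightarrow0.
\end{equation}

The image of $A'\to B$ consists of those $b$ for which $db$ lies in the image of $\psi$. This is a condition only in degree $2$, where it reads $\lambda(\iota(db))=2\lambda(b)=0$. By (\ref{eqn:A}), the image is $A$. The kernel of $A'\to A$ is the square-zero ideal $K_\ev$, where $K=\ker\psi$. It is a finite module over $B$, and hence over $A$. Thus $A'$ is a finitely generated $k$-algebra of dimension $3$, with $A'_{\rm red}=A$.

\smallskip

\noindent
\emph{Step 2: $A'$ is Cohen--Macaulay.}
Since $B$ is finite over $A'$, the modules $B$, $F_\ev$ and $\Omega_\ev$ are finite of depth $3$ over $A'$. So is $C$, which is an extension of $B$ by $F_\ev$. The sequence (\ref{eqn:ses}) then gives $\depth A'\ge3$.

\smallskip

\noindent
\emph{Step 3: generators.}
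The module $Q=\coker\psi$ is concentrated in degrees $1$ and $2$, where it has dimensions $3$ and $1$. Moreover, the multiplication $T_1\times Q_1\to Q_2$ is a perfect pairing. By the Koszul complex, $\Tor_2^T(Q,k)$ lies in degrees $3$ and $4$, and its part of degree $4$ is the cokernel of
$$\textstyle\bigwedge^3T_1\otimes Q_1\longrightarrow\bigwedge^2T_1\otimes Q_2.$$
This map is an isomorphism, since the pairing is perfect. As $\psi$ is a minimal presentation of $Q$, it follows that $K$ is generated by $K_3$. Using $V\cdot T_1=T_3$, we obtain for $j\ge2$
$$K_{2j}=T_{2j-3}K_3=V^{j-2}T_1K_3=V^{j-2}K_4.$$
We also have $K_2=0$, and $\dim K_4=\dim F_4-\dim\Omega_4=48-30=18$. Therefore $A'$ is generated by $A'_2\simeq V$ together with a basis $v_1,\dots,v_{18}$ of $K_4$.

Finally, put
$$A''=A'[u_1,\dots,u_{18}]/(u_1^2-v_1,\dots,u_{18}^2-v_{18}),\qquad\deg u_i=2.$$
This ring is finite and free over $A'$, hence Cohen--Macaulay. It is generated by $23$ elements of degree $2$, so after halving degrees it is the coordinate ring of an arithmetically Cohen--Macaulay subscheme of $\PP^{22}$. The $u_i$ are nilpotent, and $A''/(u_1,\dots,u_{18})=A$. The support of this subscheme is therefore $X$, inside the linear space $\PP^4=\{u_1=\cdots=u_{18}=0\}$.
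\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that ${\rm char}\,k\neq2$, and let $X\simeq\PP^2$ be the Veronese surface of Section \ref{scn:veronese}. Lemma \ref{lem:cci} gives (1) when $k=\CC$ or ${\rm char}\,k>0$. The case of any other field of characteristic zero follows, since $X$ is defined over $\QQ$ and local cohomology commutes with field extension. As $\O_X(1)\simeq\O_{\PP^2}(1)^2$, Corollary \ref{cor:lefschetz}(2) gives (2).

Suppose now that ${\rm char}\,k=2$. Let $E$ be a supersingular elliptic curve, for instance $y^2+y=x^3$. Let $\E$ be a non-split extension of a line bundle of degree $3$ on $E$ by one of degree $2$, so that $\E$ is stable of rank $2$ and degree $5$. For every divisor $D$ of degree at most $2$, the bundle $\E(-D)$ is stable of positive degree, and so $H^1(E,\E(-D))=0$. Hence $h^0(E,\E)=5$, and $H^0(E,\E)\to H^0(\E|_D)$ is surjective for every effective $D$ of degree $2$. It follows that $\O(1)$ embeds $X=\PP(\E)$ in $\PP^4$, as an elliptic quintic scroll.

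Frobenius acts by zero on $H^1(X,\O_X)\simeq H^1(E,\O_E)$, so Lemma \ref{lem:cci} gives (1). Multiplication by $3$ on $E$ pulls back to a connected cover of $X$ of degree $9$, so Corollary \ref{cor:lefschetz}(1) gives (2).
\end{proof}

\section{Other applications}

We end with two more consequences of Theorem \ref{thm:purity}.

\subsection{Gorenstein thickenings}\label{scn:gor}

\begin{proof}[Proof of Corollary \ref{cor:gor}]
The ideal in question has height $3$. It defines $\PP^2$ embedded in $\PP^5$ by $\O_{\PP^2}(2)$, whose coordinate ring is the Cohen--Macaulay ring $B=T_\ev$. It is a cohomologically complete intersection by Lemma \ref{lem:cci}, as in the proof of Theorem \ref{thm:main}. If it were the radical of a Gorenstein ideal, completing at the origin would contradict Corollary \ref{cor:lefschetz}(2).

On the other hand, up to a shift, the canonical module $\omega_B$ is the odd part of $T$, which is generated by $x,y,z$. The trivial extension $B\oplus\omega_B$ is Gorenstein \cite[Theorem 3.3.6]{BH}. It is generated over $B$ by three nilpotent elements, and its reduction is $B$.
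\end{proof}

\begin{remark}
The double cover $\Spec T\to\Spec B$ also shows that Theorem \ref{thm:purity} fails for Cohen--Macaulay ideals of height $3$. The assumption $\dim R\ge3$ is needed as well, as the ring $k[[x^2,xy,y^2]]$ shows.
\end{remark}

\subsection{Further surfaces in $\PP^4$}
Over $\CC$, Lemma \ref{lem:cci} and Corollary \ref{cor:lefschetz} show that properties (1) and (2) of Theorem \ref{thm:main} hold for every smooth connected surface in $\PP^4$ whose group $H_1(X,\ZZ)$ is finite and nonzero.

\begin{example}[{\bf Enriques surfaces}]
This applies to the smooth non-minimal Enriques surfaces in $\PP^4$, for which we refer to \cite{DES}. They are linearly normal by Severi's theorem, so Theorem \ref{thm:main} does not depend on the failure of linear normality of the Veronese surface.
\end{example}

There are also examples of arbitrarily large degree.

\begin{corollary}
For every $d\ge1$, there is a smooth connected surface of degree $4d^2$ in $\PP^4_\CC$ satisfying (1) and (2) in Theorem \ref{thm:main}.
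\end{corollary}

\begin{proof}
Let $X\subset\PP^4$ be the Veronese surface, with ideal $I\subset S$, and choose general linear coordinates $x_0,\dots,x_4$. Let $S\to S'=\CC[y_0,\dots,y_4]$ be the finite flat map given by $x_i\mapsto y_i^d$. By Kleiman's transversality theorem, $IS'$ defines a smooth surface $X_d\subset\PP^4$ of degree $4d^2$. By flat base change, $H^i_{IS'}(S')=0$ for $i\ne2$.

With $B=T_\ev$ as before, the graded ring $B'=B\otimes_SS'$ is finite and free over $B$. It therefore has depth $3$, and $B'_0=\CC$. Away from the vertex it is \'etale of degree $2$ over $S'/IS'$, because $B$ has this property over $S/I$. Its punctured spectrum is connected, and hence so is $X_d$. Property (2) now follows from Lemma \ref{lem:cover} and Theorem \ref{thm:purity}.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[Bh]{Bhatt} B. Bhatt, \emph{On the non-existence of small Cohen--Macaulay algebras}, J. Algebra \textbf{411} (2014).

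\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BE]{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977).

\bibitem[Cu]{Cutkosky} S. D. Cutkosky, \emph{Purity of the branch locus and Lefschetz theorems}, Compositio Math. \textbf{96} (1995).

\bibitem[DT]{DT} H. Dao and S. Takagi, \emph{On the relationship between depth and cohomological dimension}, Compos. Math. \textbf{152} (2016).

\bibitem[DES]{DES} W. Decker, L. Ein and F.-O. Schreyer, \emph{Construction of surfaces in $\PP_4$}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[EB]{EB} M. Eghbali and A. F. Boix, \emph{Vanishing of local cohomology and set-theoretically Cohen--Macaulay ideals}, arXiv:1806.04405.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

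\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Ha]{Hartshorne} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962).

\bibitem[HS]{HS} M. Hellus and P. Schenzel, \emph{On cohomologically complete intersections}, J. Algebra \textbf{320} (2008).

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{Divisor class groups and deformations}, Amer. J. Math. \textbf{107} (1985).

\bibitem[Ly]{Lyubeznik} G. Lyubeznik, \emph{On the vanishing of local cohomology in characteristic $p>0$}, Compos. Math. \textbf{142} (2006).

\bibitem[MSS]{MSS} L. Ma, K. Schwede and K. Shimomoto, \emph{Local cohomology of Du Bois singularities and applications to deformations in families}, Compos. Math. \textbf{153} (2017).

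\bibitem[MP]{MP} M. Musta\c t\u a and M. Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Og]{Ogus} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{98} (1973).

\bibitem[PSz]{PSz} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[PSh]{PSh} M. Popa and W. Shen, \emph{Du Bois complexes of cones over singular varieties, local cohomological dimension, and $K$-groups}, arXiv preprint, 2024.

\bibitem[SW]{SW} A. K. Singh and U. Walther, \emph{On the arithmetic rank of certain Segre products}, Contemp. Math. \textbf{390} (2005).

\bibitem[Va]{Varbaro} M. Varbaro, \emph{Cohomological and projective dimensions}, Compos. Math. \textbf{149} (2013).

\end{thebibliography}

\end{document}
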